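# Geometric Satake for symmetrizable Kac–Moody groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any Kac–Moody group $G$, in any characteristic, we construct a monoidal functor from equivariant perverse sheaves on the affine Grassmannian of $G$ to integrable modules over the dual Lie algebra. If $G$ is symmetrizable, it sends $\mathrm{IC}_\lambda$ to $L(\lambda)$ and is an equivalence on semisimple objects. We also prove that the full perverse category is not semisimple in affine type A. This extends, and corrects, the main theorem of Bouthier and Vasserot.

## 1. Introduction

Let $k$ be an algebraically closed field and $\mathbb E=\overline{\mathbb Q}_\ell$, with $\ell\ne\operatorname{char}k$. Let $G\supset B=TU$ be the minimal Kac–Moody group of a simply connected root datum. As in [BV], put
$$G_K=G[s^{\pm1}],\qquad G_O=G[s],\qquad \mathrm{Gr}=G_K/G_O .$$
For a dominant coweight $\lambda$, let $\mathrm{Gr}_\lambda$ be the $G_O$-orbit of $s^\lambda$ and let $\mathrm{Hk}_\lambda=G_O\backslash \mathrm{Gr}_\lambda$. Let $\mathrm{Hk}$ be the colimit of the finite unions of the stacks $\mathrm{Hk}_{\le\lambda}$, with inclusions $i_\lambda:\mathrm{Hk}_\lambda\to\mathrm{Hk}$. Then $D(\mathrm{Hk})$ is the category $\mathcal D_{G[s]}(\mathrm{Gr}_{G_c})$ of [BV].

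Put $d_\mu=2\langle\rho,\mu\rangle$. Let $\mathrm{Perv}$ be the heart of the glued t-structure for which $\omega[-d_\lambda]$ is perverse on $\mathrm{Hk}_\lambda$. It contains the usual objects $\Delta_\lambda\twoheadrightarrow \mathrm{IC}_\lambda\hookrightarrow\nabla_\lambda$. With $S_\mu=U_Ks^\mu\subset \mathrm{Gr}$, set
$$\mathrm{CT}_\mu(A)=\Gamma_!(S_\mu,A|^*_{S_\mu}),\qquad F_\mu=H^{d_\mu}\mathrm{CT}_\mu,\qquad F=\bigoplus_\mu F_\mu .$$

Let $\mathfrak g^\vee$ be the Lie algebra over $\mathbb E$ given by the Serre presentation of the dual root datum. Let $\mathrm{Rep}(G^\vee)$ be the category of direct sums of its irreducible integrable highest weight modules $L(\lambda)$.

### Previous results

For reductive groups, geometric Satake is due to Lusztig, Ginzburg, Beilinson–Drinfeld and Mirković–Vilonen [MV]. For Kac–Moody groups, the Satake isomorphism on functions is due to Braverman–Kazhdan [BK] and Gaussent–Rousseau [GR]. A version using finite-dimensional slices was proposed by Braverman–Finkelberg [BF], and Nakajima [Na] proved its Coulomb branch form in affine type A.

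The strongest statement I know for $\mathrm{Gr}$ itself is the main theorem of Bouthier–Vasserot [BV, §7.7]. It asserts that for $G$ **affine**, $\mathrm{Perv}$ is semisimple and the constant term is an equivalence of abelian categories with representations of $G^\vee$. There $L(\lambda)$ is identified only as a graded vector space. The symmetrizable case and the monoidal structure are left open [BV, §§1.1, 1.7].

### New results

**Theorem A.** *Let $G$ be of any type and $k$ of any characteristic.*

1. *The perverse t-structure exists, and its simple objects are the $\mathrm{IC}_\lambda$.*
2. *Convolution $\star$ and $\bigoplus_\mu\mathrm{CT}_\mu[d_\mu]$ are right t-exact. Hence $\mathrm{Perv}$ is monoidal under ${}^pH^0(-\star-)$.*
3. *$F$ lifts to a right exact monoidal functor from $\mathrm{Perv}$ to integrable $\mathfrak g^\vee$-modules. Both $F(\Delta_\lambda)$ and $F(\mathrm{IC}_\lambda)$ are highest weight modules of highest weight $\lambda$.*
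4. *If $G$ is symmetrizable, then $F(\Delta_\lambda)=F(\mathrm{IC}_\lambda)=L(\lambda)$, and $F$ restricts to an equivalence*
$$\mathrm{Perv}^{\rm ss}\xrightarrow{\ \sim\ }\mathrm{Rep}(G^\vee)$$
*on the semisimple objects. For every $A\in\mathrm{Perv}$,*
$$F(A)\cong\bigoplus_\nu H^{d_\nu}(A_\nu)\otimes L(\nu),$$
*where $A_\nu$ is the fibre of $i_\nu^*A$ at $s^\nu$.*

Thus, under the equivalence, the tensor product becomes $(A,A')\mapsto\bigoplus_\nu H^{d_\nu}((A\star A')_\nu)\otimes \mathrm{IC}_\nu$.

The restriction to semisimple objects cannot be removed.

**Theorem B.** *Let $G$ be the standard affine group of type $A_{n-1}^{(1)}$, $n\ge2$, and let $\lambda$ be the basic level one coweight. Then $\mathrm{IC}_\lambda\to\nabla_\lambda$ is not an isomorphism, and $\mathrm{Perv}$ is not semisimple.*

Theorem B contradicts the semisimplicity assertion of [BV], so their main theorem does not hold as stated. From [BV] I use only the definitions and the basic structure of $G$. I do not use hyperbolic localization on $\mathrm{Gr}$, and I do not claim that $F$ is left exact.

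Several ideas are borrowed. Section 4.2 adapts the connectedness argument of Braverman–Gaitsgory [BG]. Chevalley generators are defined through rank one Levi subgroups, as in [Na]. Section 6 uses Drinfeld's fusion, and Lemma 3 is Quillen patching [Qu] with the Swan–Weibel homotopy trick.

## 2. Sheaves

All ind-schemes are of ind-finite type. A *stack* is an étale quotient $[Y/H]$ of an ind-scheme by an ind-group. For a finite type scheme $S$ put $D(S)=\operatorname{Ind}D^b_c(S,\mathbb E)$. Put $D(X)=\lim_{S\to X}D(S)$, the limit being taken along $!$-pullbacks. We ignore Tate twists. The following facts are standard ([BKV, §5], [Ga1, §1]).

- $D$ satisfies étale descent and only sees points over reduced schemes. We therefore identify stacks with the same reduced points.
- Each $f^!$ is continuous and has a left adjoint $f_!$. We write $\Gamma_!$ for pushforward to a point.
- For a locally closed immersion $i$, the functor $i_*$ commutes with $!$-pullbacks and has a left adjoint $i^*$. Open–closed decompositions give recollements.
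- By adjunction, $*$-restriction commutes with every $f_!$. We call this *base change*.

The next lemma concerns maps of stacks that lift to the covering ind-schemes.

**Lemma 1.** *(a) The functors $f_!$ and $i^*$ commute with external products and with pullback along $Y\to[Y/H]$.*

*(b) If $\pi$ is a torsor under an $\mathbb A^1$-contractible ind-group, then $\pi_!\pi^!=\mathrm{id}$. So $!$-pushforwards can be computed after pulling back along $\pi$.*

*Proof.* For maps of ind-schemes, the Künneth formula follows by continuity from the finite type case.

Suppose $f$ is $H$-equivariant and satisfies Künneth. The face maps of the bar construction are isomorphic to projections, so their pullbacks commute with the functors $(\mathrm{id}_{H^n}\times f)_!$. These functors therefore assemble to $(f/H)_!$. Hence $(f/H)_!$ commutes with pullback to the covers and satisfies Künneth.

This applies to maps from an ind-scheme to a stack, in particular to $\pi:Y\to[Y/H]$. As $\pi^!$ is conservative, the objects $\pi_!A$ generate $D([Y/H])$. So Künneth holds for all $f$, and the bar argument then applies to all $f$.

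The triangle $j_!j^!\to \mathrm{id}\to i_*i^*$ gives the claims for $i^*$. Part (b) follows from (a) and $\Gamma_!(H,\omega)=\mathbb E$. ∎

Equip $D^b_c(S)$ with the Verdier dual of the ordinary t-structure. All $!$-pullbacks are then t-exact, so every $D(X)$ inherits a t-structure. We call it *naive* and write $D^{\le m}$ and $\mathcal H^m$ for it. Its heart contains $\omega_X$. The functors $i_*$ are t-exact, and $f_!$, $i^*$ are right t-exact.

On a finite type scheme, the naive, ordinary and perverse t-structures differ by a bounded amount. Hence all cohomology computations below reduce, by truncation, to complexes bounded below.

**Lemma 2.** *Let $\mathbb G_a$ act on $X$, and let $\mathcal E$ be an equivariant object of the naive heart. The support $C$ of any quotient $\mathcal Q$ of $\mathcal E$ is $\mathbb G_a$-stable.*

*Proof.* Remove from $X$ the intersection of all translates of $C$. We must show $\mathcal Q=0$.

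Pulling back by the action map $a$ gives an epimorphism $\omega_{\mathbb A^1}\boxtimes\mathcal E\to a^!\mathcal Q$. The target is supported on $a^{-1}(C)$, which now has finite fibres over $X$.

Any such map is zero. To see this, pull back to a finite type scheme over $X$, reduce to constructible objects by compactness, and dualize. The claim then follows fibrewise, because a constant sheaf on $\mathbb A^1$ has no nonzero section with finite support. Hence $a^!\mathcal Q=0$, and so $\mathcal Q=0$. ∎

## 3. Orbits in families

Let $\Omega$ consist of fundamental weights $\varpi_i$, together with a basis of the characters of $G$ and their inverses. Then $\mu\le\lambda$ if and only if $\langle\varpi,\mu\rangle\le\langle\varpi,\lambda\rangle$ for all $\varpi\in\Omega$. Let $V_\varpi$ be the highest weight module over $k$ obtained from the standard $\mathbb Z$-form. It has a highest vector $v_\varpi$ and a dual form $v_\varpi^*$. Write $v_i=v_{\varpi_i}$.

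Throughout, $P=M\ltimes N$ is either $B$ or a minimal parabolic $P_i=M_i\ltimes N_i$. Let $\Omega_P\subset\Omega$ be the subset of characters of $P$. We use the following structure theory: see [Ku] over $\mathbb C$, and [Ma], [BV, §2] in general.

- $G$ is ind-affine, and the nonzero weights of $\operatorname{Lie}G$ are the roots. The group $G(k)$ is generated by $T(k)$ and the subgroups $SL_2^{(i)}(k)$, and has the usual twin BN-pair.
- $G/P$ and $B^-\backslash G$ are ind-projective, and the quotient maps are Zariski locally trivial. The lines $kv_\varpi$, $\varpi\in\Omega_P$, give a closed embedding of $G/P$.
- $B^-\times U\to G$ is an open immersion onto the locus where all $v_i^*(gv_i)$ are invertible.
- A regular dominant cocharacter gives a map $\mathbb A^1\times N\to N$, $(t,u)\mapsto t\cdot u$, with $1\cdot u=u$ and $0\cdot u=1$. In particular $N_O$ and $N_K$ are contractible.

**Lemma 3.** *A Zariski locally trivial $N$-torsor on an affine scheme $\operatorname{Spec}R$ is trivial.*

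*Proof.* Let $f,g\in R$ be comaximal and let $u\in N(R_{fg})$. Put
$$\vartheta(y,z)=((y+z)\cdot u)\,(y\cdot u)^{-1}\in N(R_{fg}[y,z]).$$
This point lies in an affine subscheme of finite type, and $\vartheta(y,0)=1$. So $\vartheta(y,f^mz)$ comes from $N(R_g[y,z])$ for $m\gg0$. Likewise $(g^mz)\cdot u$ comes from $N(R_f[z])$. If $af^m+bg^m=1$, then
$$u=\vartheta(bg^m,af^m)\,((bg^m)\cdot u)\in N(R_g)N(R_f).$$
So a torsor trivial over $R_f$ and $R_g$ is trivial.

For arbitrary $f,g$, apply this over $R_{f+g}$. It shows that the elements $f$ for which the torsor is trivial over $R_f$ form an ideal. By local triviality it is the unit ideal. ∎

For $g\in G(k(s))$, let $\deg_\varpi g$ be the total pole order of $g^{-1}v_\varpi$ on $\mathbb A^1$, with zeros counted negatively. These numbers, for $\varpi\in\Omega_P$, define the *$P$-degree* of $g$. It lies in $X_*(T)$ if $P=B$, and in $X_*(T)/\mathbb Z\alpha_i^\vee$ if $P=P_i$.

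**Lemma 4.** *Let $R$ be reduced of finite type, $f\in R[s]$ monic, and $g\in G(R[s,1/f])$. Each $\deg_\varpi g$ is lower semicontinuous on $\operatorname{Spec}R$. If the $P$-degree is constant, then $g\in P(R[s,1/f])\,G(R[s])$.*

*Proof.* For $m\gg0$, the coordinates of $f^mg^{-1}v_\varpi$ generate an ideal $I\subset R[s]$ containing a power of $f$. The finite $R$-module $R[s]/I$ has fibre dimension $m\deg f-\deg_\varpi g$. This gives semicontinuity.

If this dimension is constant, $R[s]/I$ is locally free, so $I$ is generated by a monic polynomial. Dividing by it gives a nowhere vanishing vector. Hence $g^{-1}P$ extends to a map $\mathbb A^1_R\to G/P$.

The resulting $P$-torsor on $\mathbb A^1_R$ is trivial after inverting $f$. Now $M$ is a torus, or the product of a torus with $SL_2$ or $GL_2$. A finitely generated projective $R[s]$-module that becomes free after inverting a monic polynomial is free [Qu, Theorem 3]. So the induced $M$-torsor is trivial. By Lemma 3 the $P$-torsor is trivial, so the map lifts to $G(R[s])$. ∎

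Thus the locus $\mathrm{Gr}_P^\theta\subset\mathrm{Gr}$ of $P$-degree $\theta$ is locally closed and equals $P_K^\theta/P_O$. It has a projection $q$ to $\mathrm{Gr}_M$. For $P=B$ these loci are the $S_\mu$. In general $S_\mu=q^{-1}(S_\mu^M)$.

**Lemma 5.** *If $u\in U(k[s^{\pm1}])$ and all the forms $v_i^*\circ u$ are regular at $0$, then $u\in U(k[s])$.*

*Proof.* Let $R=k[s]_{(s)}$. By properness of $B^-\backslash G$, write $u=b\kappa$ with $b\in B^-(k(s))$ and $\kappa\in G(R)$. Both $v_i^*\kappa$ and $v_i^*u=\varpi_i(b)v_i^*\kappa$ map $V_{\varpi_i}\otimes R$ onto $R$. So $v_i^*(\kappa v_i)=\varpi_i(b)^{-1}$ is a unit. Hence $\kappa\in B^-(R)U(R)$, and $u\in U(R)$. ∎

For any coweight $\nu$, let $G_{\le\nu}\subset G_K$ be the closed locus where $s^{\langle\varpi,\nu\rangle}g^{-1}$ preserves $V_\varpi[s]$ for all $\varpi\in\Omega$. Clearly $G_{\le\nu}G_{\le\nu'}\subset G_{\le\nu+\nu'}$. Also $\mathrm{Gr}_{\le\nu}$ meets $S_\mu$ only if $\mu\le\nu$. By Lemma 5, for $\lambda$ dominant and $u\in U_K$,
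$$us^\lambda\in G_{\le\lambda}\iff u\in U_O. \tag{1}$$

Put $G_\lambda=G_{\le\lambda}\setminus\bigcup_iG_{\le\lambda-\alpha_i^\vee}$ and $\mathrm{Gr}_\lambda=G_\lambda/G_O$. On $k$-points, the next lemma is the known Cartan decomposition [BKP, BV].

**Lemma 6.** *$G_\lambda$ is empty unless $\lambda$ is dominant. In that case the $G(k)$-translates of the open subset $\mathrm{Gr}_\lambda\cap S_\lambda=U_Os^\lambda$ cover $\mathrm{Gr}_\lambda$. Moreover $\mathrm{Hk}_\lambda=\mathbb BK_\lambda$ for a connected ind-group $K_\lambda$.*

*Proof.* If $g\in G_\lambda$, then $g^{-1}$ has pole order exactly $\langle\varpi,\lambda\rangle$ on $V_\varpi$. The set $G(k)v_\varpi$ spans $V_\varpi$, and any finitely many points of $G$ lie on an irreducible subvariety. So some $h\in G(k)$ makes $g^{-1}hv_\varpi$ attain this pole order for all $\varpi\in\Omega$.

Then $h^{-1}g\in us^\lambda G_O$ with $u\in U_K$, and Lemma 5 gives $u\in U_O$. Therefore $s^\lambda\in G_{\le\lambda}$. Looking at the weights $\varpi_i-\alpha_i$ shows that $\lambda$ is dominant.

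By Lemma 4 and (1), the same factorization holds Zariski locally in reduced families. So $\mathrm{Gr}_\lambda=G_O/K_\lambda$, where $K_\lambda=G_O\cap s^\lambda G_Os^{-\lambda}$.

The path $t\mapsto x(ts)$ joins any $x\in K_\lambda$ to a point of $K_\lambda\cap G(k)$. That group contains $B^-(k)$, so it is generated by $T(k)$ and root subgroups. Hence $K_\lambda$ is connected. ∎

Consequently the naive heart of $D(\mathrm{Hk}_\lambda)$ consists of the objects $\omega\otimes W$, with $W$ a vector space. Indeed, a descent datum on $W$ is a locally constant automorphism over $K_\lambda$ that is trivial at the identity.

## 4. The t-structure and the constant term

### 4.1. The t-structure

On any locally closed union of strata, let ${}^pD^{\le0}$ be generated under colimits and extensions by the categories $i_{\lambda!}D^{\le d_\lambda}(\mathrm{Hk}_\lambda)$. By [Lu, 1.4.4.11] this defines a t-structure, with
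$${}^pD^{\ge0}=\{A:\ i_\lambda^!A\in D^{\ge d_\lambda}\text{ for all }\lambda\}.$$
It is compatible with filtered colimits. In affine type it is the t-structure of [BV, §5.4].

For an inclusion $i$ of such unions, $i^!$ and $i_*$ are visibly left t-exact. So $i_!$ and $i^*$ are right t-exact, and the gluing formalism of [BBD, §1.4] applies. Put
$$J_\lambda=i_{\lambda!}\omega[-d_\lambda],\qquad \Delta_\lambda={}^pH^0J_\lambda,\qquad \nabla_\lambda={}^pH^0(i_{\lambda*}\omega[-d_\lambda]).$$

The intermediate extension $\mathrm{IC}_\lambda$ is simple, and it is the only simple quotient of $\Delta_\lambda$. A nonzero perverse object is not in ${}^pD^{\ge1}$, so it receives a nonzero map from some $\Delta_\lambda$. This proves Theorem A(1).

An object has *bounded support* if it is supported on finitely many $\mathrm{Hk}_{\le\lambda}$. Every perverse $A$ is a filtered colimit of such objects, namely the ${}^pH^0i_*i^!A$. All our functors are continuous, so it suffices to construct natural structures in the case of bounded support.

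### 4.2. The basic estimate

Fix $\lambda$ and put $Y=\mathrm{Gr}_\lambda$. For locally closed $Z\subset Y$, write $E_Z=\omega_Y|_Z^*\in D^{\le0}(Z)$.

Put $Z_\mu=Y\cap S_\mu$. For an $\alpha_i$-dominant coweight $\eta$, put $Y^i_\eta=Y\cap q^{-1}(\mathrm{Gr}_{M_i,\eta})$. Define
$$Z_\mu^i=Z_\mu\cap Y_\mu^i,\qquad Z_\mu^\infty=\bigcap_iZ_\mu^i,$$
where $Z^i_\mu=\emptyset$ if $\mu$ is not $\alpha_i$-dominant.

The set $Z^i_\eta$ is closed in $Z_\eta$ and open in $Y^i_\eta$. Its $SL_2^{(i)}(k)$-translates cover $Y^i_\eta$. Therefore
$$E_{Z_\eta}\in D^{\le m}\ \Longrightarrow\ E_{Y^i_\eta}\in D^{\le m}. \tag{2}$$

**Proposition 7.** *Let $\mu\le\lambda$ and $n=\langle\rho,\lambda-\mu\rangle$. Then $E_{Z_\mu}\in D^{\le-2n}$. If $n>0$, then $E_{Z_\mu^\infty}\in D^{\le-2n-1}$.*

*Proof.* We use induction on $n$, the case $n=0$ being clear. Let $n>0$, and drop the index $\mu$ from $Z$.

*Step 1: on $Z\setminus Z^i$, the object $E_Z$ lies in $D^{\le-2n}$.*

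This open set is stratified by finitely many sets $Z\cap Y^i_\eta$, with $\eta=\mu+r\alpha_i^\vee$ and $r\ge1$. By induction and (2), $E_{Y^i_\eta}\in D^{\le-2(n-r)}$.

By $(M_i)_O$-equivariance, $Y_\eta^i\to \mathrm{Gr}_{M_i,\eta}$ is Zariski locally a product. On such a product, $E_{Y^i_\eta}$ has the form $\omega\boxtimes E_0$.

The subset $Z\cap Y^i_\eta$ is the preimage of $\mathrm{Gr}_{M_i,\eta}\cap S^{M_i}_\mu$. The latter is empty or smooth of codimension $r$ in the smooth variety $\mathrm{Gr}_{M_i,\eta}$. The $*$-restriction of $\omega$ to it is $\omega[2r]$. Lemma 1 and dévissage complete the step.

*Step 2: if $E_Z\in D^{\le m}$, then $E_{Z^\infty}\in D^{\le m-1}$.*

Let $C$ be the support of $\mathcal H^mE_{Z^\infty}$. We show that $C$ is empty. We may assume $\mu$ is dominant, since otherwise $Z^\infty=\emptyset$.

By (2), $E_{Y_\mu^i}\in D^{\le m}$. Restrict this object to the closed subset $Z^\infty\cup(Y_\mu^i\setminus Z^i)$ and take $\mathcal H^m$. The result is a quotient of the equivariant object $\mathcal H^mE_{Y^i_\mu}$. By Lemma 2, its support $C_i$ is $SL_2^{(i)}(k)$-stable. By construction $C_i\cap Z^i=C$.

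For $y\in C_i$, we have $hy\in Z^i$ for all $h$ in a dense open subset of $SL_2^{(i)}$. So $C$ and $C_i$ have the same closure in $Y$. This closure is stable under $T(k)$ and every $SL_2^{(i)}(k)$, hence under $G(k)$. It misses the open set $Z_\lambda$, whose translates cover $Y$. So it is empty.

Starting from $m=0$, Steps 1 and 2 lower the bound on $E_Z$ one degree at a time, down to $-2n$. A last application of Step 2 gives the second claim. ∎

**Corollary 8.** *If $A\in{}^pD^{\le0}$, then $\mathrm{CT}_\mu(A)\in D^{\le d_\mu}$ for all $\mu$. The converse holds if $A$ has bounded support. If $A$ is supported on $\mathrm{Hk}_{\le\nu}$, with $\nu$ dominant, then $\mathrm{CT}_\nu(A)=A_\nu$.*

*Proof.* By base change and Proposition 7,
$$\mathrm{CT}_\mu(J_\lambda)=\Gamma_!(Z_\mu,E_{Z_\mu})[-d_\lambda]\in D^{\le d_\mu}.$$
By truncation and the description of the naive heart, the same bound holds on $i_{\lambda!}D^{\le d_\lambda}$. This gives the first claim.

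For the last claim, pull back along $U_O\to \mathrm{Gr}_\nu\cap S_\nu$ and apply Lemma 1(b). This map is a torsor under the contractible group $s^\nu U_Os^{-\nu}$, and its source is contractible.

For the converse, $\mathrm{CT}_\nu(A)$ has a finite filtration with pieces $\mathrm{CT}_\nu(i_{\lambda!}i_\lambda^*A)$, $\lambda\ge\nu$. The piece for $\lambda=\nu$ is $A_\nu$. Descending induction gives $i_\nu^*A\in D^{\le d_\nu}$ for all $\nu$. Finally, $A$ is the colimit of its $!$-extensions from open sets with finitely many strata, so $A\in{}^pD^{\le0}$. ∎

In particular $F$ is right exact, and $F(A)=F({}^pH^0A)$ for $A\in{}^pD^{\le0}$.

## 5. The operators $e_i$ and $f_i$

Everything above applies to $M=T$ or $M_i$ in place of $G$. For these groups we use the classical theorem in the following form ([MV, §§5–7], [BR, §§4, 7–9]).

- **(S1)** $\mathrm{Perv}(\mathrm{Hk}_M)$ is semisimple, and the weight functor $F^M$ is a tensor equivalence with $\mathrm{Rep}(M^\vee)$.
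- **(S2)** On the Beilinson–Drinfeld Grassmannian $\mathrm{Gr}_{M,\mathbb A^n}$, the global convolution $\mathrm{Fus}(C_1,\dots,C_n)$ of perverse objects is, up to shift, the intermediate extension of their external product from the locus of distinct points.
- **(S3)** The relative weight complexes of $\mathrm{Fus}(C_\bullet)$ are constant sheaves on $\mathbb A^n$, placed in degree $d_\mu$ for the weight $\mu$. Parallel transport in them is the tensor structure of $F^M$.

Using $M[s]$ instead of $M[[s]]$ changes nothing: the Grassmannian and its orbits are the same, and the stabilizers are connected. Our perversity differs from the usual one by a constant shift on each component. This alters the tensor structure at most by signs depending on components, which commute with the dual group.

Define $\mathrm{CT}_M=\bigoplus_\theta\mathrm{CT}^\theta_M$ by $*$-restriction from $P_O\backslash\mathrm{Gr}$ to $P_O\backslash\mathrm{Gr}_P^\theta$, followed by $!$-pushforward to $\mathrm{Hk}_M$. Base change and Lemma 1 give $\mathrm{CT}_\mu=\mathrm{CT}^M_\mu\circ\mathrm{CT}_M$.

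Let $A\in{}^pD^{\le0}$ have bounded support. If the image of its support meets $\mathrm{Gr}_{M,\eta}$, then by equivariance the support meets $S_\eta$. So each $\mathrm{CT}^\theta_M(A)$ has bounded support. Corollary 8, for $G$ and for $M$, gives $\mathrm{CT}_M(A)\in{}^pD^{\le0}$ and
$$F(A)=F^{M_i}({}^pH^0\mathrm{CT}_{M_i}A).$$
Thus $F(A)$ is naturally an $M_i^\vee$-module, with weight spaces $F_\mu(A)$. Fix Chevalley generators $e_i,f_i$ of $\operatorname{Lie}M_i^\vee$.

**Proposition 9.** *For $\mu<\lambda$, we have $F_\mu(J_\lambda)=\sum_if_i\,F_{\mu+\alpha_i^\vee}(J_\lambda)$.*

*Proof.* Keep the notation of Proposition 7. Let $j_i:Z\setminus Z^i\to Z$ be the inclusion, and consider the cone of $\bigoplus_ij_{i!}j_i^!E_Z\to E_Z$. Its restriction to $Z^\infty$ is $E_{Z^\infty}$. On every other stratum cut out by the $Z^i$, the map is split surjective. So the cone lies in $D^{\le-2n-1}$. Hence $F_\mu(J_\lambda)$ is spanned by the images of the spaces $H^{-2n}\Gamma_!(Z\setminus Z^i,E_Z)$.

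The $i$-th space is $F^{M_i}_\mu({}^pH^0j_!j^!\mathrm{CT}_{M_i}J_\lambda)$, where $j$ is the open inclusion of the strata $\eta>\mu$ of $\mathrm{Hk}_{M_i}$. This perverse object is semisimple and has no quotient supported off those strata. So it is a sum of objects $\mathrm{IC}_\eta$ with $\eta>\mu$. In the corresponding representations, the weight $\mu$ lies in the image of $f_i$. ∎

## 6. Convolution

Define $A\star A'$ by $!$-pulling $A\boxtimes A'$ back to $G_O\backslash G_K\times^{G_O}G_K/G_O$ and applying $!$-pushforward along multiplication. By Lemma 1, every bracketing of an iterated product is the pushforward from the iterated convolution stack. This gives the associativity constraint and the pentagon identity. The unit is $J_0$, and $F(J_0)=\mathbb E$.

**Proposition 10.** *Let $A_1,A_2\in{}^pD^{\le0}$ have bounded support. Then $A_1\star A_2\in{}^pD^{\le0}$. There are natural associative isomorphisms*
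$$\varphi:F(A_1)\otimes F(A_2)\to F(A_1\star A_2)$$
*that are equivariant for all the groups $M_i^\vee$ simultaneously.*

*Proof.* We work with $n$ objects $A_1,\dots,A_n$. Let $\mathcal X_G\to\mathbb A^n$ classify points $x_1,\dots,x_n$ and elements $g_r\in G[s,(s-x_r)^{-1}]$, modulo
$$g_r\mapsto\kappa_{r-1}g_r\kappa_r^{-1},\qquad\kappa_r\in G_O,\quad\kappa_0=1.$$
The coordinates $s-x_r$ identify the cover of $\mathcal X_G$ with $G_K^n\times\mathbb A^n$.

Let $\mathcal A$ be the $!$-pullback of $\boxtimes A_r$ to $\mathcal X_G$, shifted by $[-2n]$. On the cover it equals $(\boxtimes A_r)\boxtimes\mathbb E_{\mathbb A^n}$. By purity on $\mathbb A^n$, its $*$-restriction to $x=0$ is the twisted product that defines convolution.

Let $\mathcal X^\theta$ be the locus where $g_1\cdots g_n$ has $P$-degree $\theta$. By Lemma 4 it is locally closed and has a map $q$ to $\mathrm{Gr}_{M,\mathbb A^n}$. Put
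$$\mathcal K_M=\bigoplus_\theta q_!(\mathcal A|^*_{\mathcal X^\theta}).$$
By base change, its fibre at $0$ is $\mathrm{CT}_M(A_1\star\dots\star A_n)$.

*Step 1: a filtration of $\mathcal K_M$.*

Stratify $\mathcal X^\theta$ by requiring $g_1\cdots g_r$ to have degree $\theta_1+\dots+\theta_r$ for each $r$. Applying Lemma 4 to $g_1,g_2,\dots$ in turn identifies a stratum with
$$\mathcal X^{\theta_\bullet}=\big[(P_K^{\theta_1}\times\dots\times P_K^{\theta_n}\times\mathbb A^n)/P_O^n\big].$$
Only finitely many strata meet the support, because the $\theta_r$ are bounded above and have a fixed sum.

Impose the degree conditions one at a time. Once $g_1,\dots,g_{r-1}$ lie in $P$, the next condition involves only $g_r$. So by Lemma 1(a), $\mathcal A|^*_{\mathcal X^{\theta_\bullet}}$ is the twisted product of the restrictions of the $A_r$.

Its pushforward to $\mathcal X_M$ is the twisted product of the $\mathrm{CT}_M^{\theta_r}A_r$. Indeed, the natural comparison map can be tested on $M_K^n\times\mathbb A^n$. Since $N_O$ is contractible, both sides are there the pushforward of an external product from $P_K^n\times\mathbb A^n$.

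Thus each component of $\mathcal K_M$ has a finite filtration whose pieces are the global convolutions, for $M$, of the objects $\mathrm{CT}_M^{\theta_r}A_r$. Over distinct points, the strata are preimages of connected components of $\mathrm{Gr}_M^n$. So over that locus the filtration splits canonically.

*Step 2: the top perverse cohomology.*

Normalize the perverse t-structure on $\mathrm{Gr}_{M,\mathbb A^n}$ so that fusion sheaves are perverse. Put $C_r={}^pH^0\mathrm{CT}_MA_r$.

By Step 1 and (S2), $\mathcal K_M\in{}^pD^{\le0}$. Moreover, all simple constituents of all its perverse cohomology objects have the form $\mathrm{Fus}(\mathrm{IC}_{\eta_1},\dots,\mathrm{IC}_{\eta_n})$. None of these is supported over the diagonals. So ${}^pH^0\mathcal K_M$ is the intermediate extension of its restriction to distinct points. The canonical splitting gives
$${}^pH^0\mathcal K_M=\mathrm{Fus}(C_1,\dots,C_n). \tag{3}$$

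On complexes with these constituents, taking the fibre at $0$ is t-exact, and so is taking relative weight complexes. For $M=T$ we get $\mathrm{CT}_\mu(A_1\star A_2)\in D^{\le d_\mu}$. By Corollary 8, $A_1\star A_2\in{}^pD^{\le0}$.

*Step 3: definition of $\varphi$.*

Take $P=B$. Let $\mathcal L_\mu$ be the ordinary cohomology sheaf in degree $d_\mu$ of the pushforward of $\mathcal A|^*_{\mathcal X^\mu}$ to $\mathbb A^n$. By (3), $\mathcal L=\bigoplus_\mu\mathcal L_\mu$ is constant. Its fibre at $0$ is $F(A_1\star\dots\star A_n)$.

At distinct points its fibre is $\bigotimes_rF(A_r)$. This identification is the Künneth formula on the $U_O^n$-torsors $\prod_rs^{\theta_r}U_K$ over the strata. Define $\varphi$ by parallel transport from distinct points to $0$.

Take $n=3$. By Lemma 1, the restriction of $\mathcal L$ to $x_1=x_2$ is $\mathcal L(A_1\star A_2,A_3)$. On the locus $x_3\ne x_1,x_2$ it is $\mathcal L(A_1,A_2)\otimes F(A_3)$, by the same Künneth computation with only the degree of $g_1g_2$ fixed. So $\varphi(\varphi\otimes1)$ is parallel transport on $\mathbb A^3$. The same argument applies to $\varphi(1\otimes\varphi)$. This proves associativity.

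*Step 4: equivariance.*

Take $M=M_i$. By base change and (3), $\mathcal L$ is the relative weight sheaf of $\mathrm{Fus}(C_1,C_2)$. The fibre of (3) at $0$ is an isomorphism ${}^pH^0\mathrm{CT}_M(A_1\star A_2)\cong C_1\star C_2$.

At distinct points, the projection $U\to U\cap M$ matches the Künneth identification of Step 3 for $G$ with the one for $M$. The latter agrees with the classical factorization isomorphism. Indeed, they differ by translating the second factor by $g_1\in (B\cap M)[[s-x_2]]$. This group is connected, and $g_1$ ranges over a contractible cover, so the translation acts trivially on cohomology.

By (S3), $\varphi$ is therefore the classical tensor structure of $F^{M_i}$, which is $M_i^\vee$-equivariant. ∎

The category ${}^pD^{\le0}$ is generated by objects of bounded support. So Corollary 8 and Proposition 10 prove Theorem A(2).

## 7. The relations and the proof of Theorem A

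**Proposition 11.** *For $i\ne j$, we have $[e_j,f_i]=0$ on $F(A)$.*

*Proof.* Let $A\in\mathrm{Perv}$ be supported on $\bigcup_{\lambda'\in\Lambda}\mathrm{Hk}_{\le\lambda'}$, with $\Lambda$ finite. Fix a coweight $\mu$. Choose $\lambda$ with all $\langle\alpha_l,\lambda\rangle$ large, and put $\nu=\lambda+\mu$.

Let $v$ span $F_\lambda(J_\lambda)$. Let $C\in{}^pD^{\le0}$ be the $*$-restriction of $J_\lambda\star A$ to $\mathrm{Hk}_{\le\nu}$. The map
$$\psi:F(J_\lambda)\otimes F(A)\xrightarrow{\varphi}F(J_\lambda\star A)\to F(C)$$
commutes with all $e_l$ and $f_l$.

*Claim: $\psi$ maps $v\otimes F_\mu(A)$ isomorphically onto $F_\nu(C)$.*

Consider pairs $(g_1,g_2)$ with $g_1\in G_\lambda$, with $g_2\in G_{\le\lambda'}$ for some $\lambda'\in\Lambda$, and with $g_1g_2\in S_\nu$. Inside this space let $\Sigma$ be the open locus $g_1\in S_\lambda$. Let $\Phi$ be the closed locus $g_1g_2\in G_{\le\nu}$.

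By base change, $F_\nu(C)$ is the cohomology $H^{d_\nu}\Gamma_!$ of the twisted product on $\Phi$. On the other hand, the stratum $\mathcal X^{\lambda,\mu}$ is open in $\mathcal X^\nu$, within the support, over all of $\mathbb A^2$. So $\varphi$ on $v\otimes F_\mu(A)$ is the map induced by the open inclusion of $\Sigma$. It therefore suffices to prove $\Sigma=\Phi$.

Write $g_1=u_1s^{\xi}$ and $g_2=u_2s^{\mu+\beta}$, where $\xi=\lambda-\beta$ and $u_1,u_2\in U_K$. We have $0\le\beta\le\lambda'-\mu$. So $\beta$ lies in a finite set independent of $\lambda$, and we may assume that all $\langle\alpha_l,\xi\rangle$ are large.

The form $v_l^*u_2^{-1}$ has pole order at most $\langle\varpi_l,\lambda'-\mu\rangle$. Conjugation by $s^\xi$ multiplies its component on the weight $\varpi_l-\chi$ by $s^{\langle\chi,\xi\rangle}$. Its value on $v_l$ is $1$. By Lemma 5, $u_2'=s^\xi u_2s^{-\xi}$ lies in $U_O$.

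Since $g_1g_2=u_1u_2's^\nu$, (1) gives
$$g_1g_2\in G_{\le\nu}\iff u_1\in U_O\iff g_1\in G_{\le\xi}\iff\beta=0 .$$
This proves the claim.

Now let $\partial=[e_j,f_i]$. Its weight $\gamma=\alpha_j^\vee-\alpha_i^\vee$ is neither $\ge0$ nor $\le0$. The weights of $F(J_\lambda)$ are $\le\lambda$, so $\partial v=0$. The weights of $F(C)$ are $\le\nu$, so $\psi(v\otimes w)=0$ for $w\in F_{\mu-\gamma}(A)$. As $\partial$ acts on tensor products as a derivation,
$$\psi(v\otimes\partial w)=\partial\,\psi(v\otimes w)=0 .$$
By the claim, $\partial w=0$. Since $\mu$ is arbitrary, $\partial=0$. ∎

*Proof of Theorem A(3).* Put $m=-\langle\alpha_i,\alpha_j^\vee\rangle$. By Proposition 11, the operator $(\operatorname{ad}f_i)^{m+1}f_j$ commutes with $e_i$. Its $\mathfrak{sl}_2$-weight is $-m-2<0$. An operator of negative weight between finite-dimensional $\mathfrak{sl}_2$-modules that commutes with $e_i$ is zero. So the Serre relations hold for the $f$'s, and symmetrically for the $e$'s.

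Thus $F(A)$ is an integrable $\mathfrak g^\vee$-module, and $F$ is monoidal by Proposition 10. By Proposition 9, $F(\Delta_\lambda)=F(J_\lambda)$ is generated by its line of weight $\lambda$. Its quotient $F(\mathrm{IC}_\lambda)$ is nonzero by Corollary 8. ∎

*Proof of Theorem A(4).* In the symmetrizable case, integrable highest weight modules are irreducible, and integrable modules in category $\mathcal O$ are semisimple [Ka, 9.11, 10.4, 10.7]. Hence $F(\Delta_\lambda)=F(\mathrm{IC}_\lambda)=L(\lambda)$. The functor $F$ commutes with direct sums, and $\operatorname{End}\mathrm{IC}_\lambda=\mathbb E$. So $F$ is an equivalence on $\mathrm{Perv}^{\rm ss}$.

Every $F(A)$ is a union of integrable modules in $\mathcal O$, so it lies in $\mathrm{Rep}(G^\vee)$. Let $i$ be the inclusion of $\mathrm{Hk}_{\le\nu}$ and $j$ that of its complement. The object $j_!j^!A$ is built by colimits and extensions from the categories $i_{\lambda!}D^{\le d_\lambda}$ with $\lambda\not\le\nu$. So $L(\nu)$ does not occur in $F(j_!j^!A)$.

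The multiplicity space of $L(\nu)$ in $F(A)$ is therefore $F_\nu(i_*i^*A)$. By Corollary 8 this is $H^{d_\nu}(A_\nu)$. ∎

## 8. Proof of Theorem B

This section uses only §§2, 3 and 4.1. We show that the minimal nilpotent cone of $\mathfrak{sl}_n$ is a retract of an étale neighbourhood in $G_{\le\lambda}$. Its odd local cohomology then gives a non-split extension.

The simple roots are $\alpha_0,\dots,\alpha_{n-1}$, and $X_*(T)=\bigoplus_i\mathbb Z\alpha_i^\vee\oplus\mathbb Z\lambda$. Here $\langle\alpha_i,\lambda\rangle=\delta_{i0}$ and $\langle\varpi_i,\lambda\rangle=0$. Put $\mu=\lambda-\sum_i\alpha_i^\vee$, so that $d_\lambda-d_\mu=2n$. No dominant coweight lies strictly between $\mu$ and $\lambda$. So $X=G_\lambda\cup G_\mu$ is open in $G_{\le\lambda}$.

### 8.1. Two matrix coefficients

Call $-\langle\chi,\lambda\rangle$ the *depth* of a weight $\chi$. The depth zero part of $V_{\varpi_0}$ is $kv_0$. The depth zero part of $V_{\varpi_1}$ is the standard representation $k^n$ of $SL_n$. For $x\in G$, let
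$$a(x)\in k,\qquad m(x)\in \mathrm{Mat}_n(k)$$
be the depth zero blocks of $x$ on these two modules.

Let $Q^\pm$ be the opposite parabolics omitting $\alpha_0$, with common Levi subgroup $L\supset SL_n$. The double cosets in $Q^-\backslash G/Q^+$ are represented by translations $t_\gamma$, with $\gamma$ in the root lattice of $SL_n$ up to the Weyl group. There are three kinds.

- **Open** ($\gamma=0$). Here $a\ne0$ and $m$ is invertible.
- **Middle** ($\gamma$ a root; this is the coset of $s_0$). Here $a=0$ and $m$ has rank one. Indeed, $\varpi_1$ is the only depth zero weight of $V_{\varpi_1}$ that $s_0$ keeps in depth zero.
- **Deep** (all other $\gamma$). Here $a=0$. Also $m=0$, because $\gamma$ is not a difference of two weights of $k^n$.

On the open coset $\det m=a^n$, because the weights of $k^n$ add up to $n\varpi_0$. On the other cosets both sides vanish. So
$$\det m=a^n\quad\text{on }G. \tag{4}$$

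We have $t_\gamma\varpi_0=\varpi_0+\gamma-\tfrac12|\gamma|^2\delta$. In the deep case this weight has depth at least $2$, and its difference from $\varpi_0$ is not a root. So for deep $x$:

- (i) the differential of $a$ at $x$ vanishes;
- (ii) $xv_0$ and $v_0^*x$ have no component of depth $\le1$.

For $g\in G_{\le\lambda}$, put $a_g(s)=a(g(s)^{-1})$ and $m_g(s)=m(g(s)^{-1})$. These are polynomials in $s$.

**Lemma 12.** *Let $g\in G_\lambda$ and $z\in k$. If $m_g(z)=0$, then $a_g'(z)=0$.*

*Proof.* If $z\neq0$, then $g(z)^{-1}$ is deep, and (i) applies.

Let $z=0$. Write $g^{-1}=\kappa_1s^{-\lambda}\kappa_2$ with $\kappa_r\in G(k[s])$, and put $x=\kappa_1(0)$, $y=\kappa_2(0)$. The element $s^{-\lambda}$ acts in depth $r$ by $s^r$. Let $\pi_1$ be the projection to depth one. Then
$$m_g(0)=m(x)m(y),\qquad a_g\equiv a(\kappa_1)a(\kappa_2)+s\,v_0^*(x\pi_1yv_0)\pmod{s^2}.$$

If $x$ or $y$ is deep, both terms of $a_g$ vanish modulo $s^2$, by (i) and (ii).

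Otherwise $m(x)m(y)=0$ forces both $x$ and $y$ to be middle. Then $a(\kappa_1)a(\kappa_2)\equiv0$ modulo $s^2$. Write $x=p_1^-\dot s_0p_1^+$ and $y=p_2^-\dot s_0p_2^+$. Let $l\in L$ be the product of the Levi components of $p_1^+$ and $p_2^-$.

The equation $m(x)m(y)=0$ says that $v_1^*(lv_1)=0$. The remaining coefficient of $a_g$ is a multiple of $v'^*(lv')$, where $v'=\dot s_0v_0$. This is a highest weight vector for $SL_n$, whose weight is the highest root.

If $v'^*(lv')\ne0$, then $l\in B_L^-wB_L$ for a permutation $w$ fixing the highest root. Such a $w$ fixes $\varpi_1$, so $v_1^*(lv_1)\ne0$. This is a contradiction. ∎

### 8.2. A retraction

Let
$$\tilde X=\{(g,z)\in X\times\mathbb A^1:\ a_g(z)=0,\ a_g'(z)\ne0,\ \det m_g'(z)\ne0\}.$$
It is étale over $X$. Let $\mathcal N$ be the cone of $n\times n$ matrices of trace zero and rank at most one. Define
$$r(g,z)=m_g'(z)^{-1}m_g(z).$$

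*The map $r$ takes values in $\mathcal N$.* First, $m_g(z)$ has rank at most one:

- if $z\neq0$, then $g(z)^{-1}$ is not in the open coset;
- if $z=0$ and $g\in G_\lambda$, then $a(x)a(y)=0$ and $m_g(0)=m(x)m(y)$;
- if $z=0$ and $g\in G_\mu$, then $m_g(0)=0$.

It follows that
$$\det m_g(z+t)=\det m_g'(z)\,\big(t^{n-1}\operatorname{tr}r(g,z)+O(t^n)\big).$$
By (4) the left side is $O(t^n)$, so the trace vanishes.

By Lemma 12, $r$ maps the part of $\tilde X$ over $G_\lambda$ into $\mathcal N\setminus0$.

*A section of $r$.* For $e\in\mathcal N$, define $g_e$ by
$$g_e^{-1}=s^{-\mu}(1+e/s),\qquad 1+e/s\in SL_n(k[s^{\pm1}]).$$
Then $g_0=s^\mu$. Let $\theta^\vee$ be the highest coroot of $SL_n$. For $e\neq0$, the matrix $1+e/s$ lies in the $SL_n(k[s])$-double coset of $s^{-\theta^\vee}$. Since $s^\mu$ commutes with $SL_n$ and $\mu+\theta^\vee=s_0\lambda$, we get $g_e\in G_\lambda$.

Moreover $a_{g_e}=s$ and $m_{g_e}=s+e$. So $\sigma(e)=(g_e,0)$ defines a map $\sigma:\mathcal N\to\tilde X$ with $r\sigma=\mathrm{id}$.

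### 8.3. Conclusion

To an ind-scheme $W$ with an open subset $j:W^\circ\to W$ and a point $w$, attach the complex $w^!j_!\omega_{W^\circ}$. This construction is functorial for pointed maps $f$ that preserve the open subsets, through the adjunction map $j_!\omega\to f^!j'_!\omega$. It is unchanged on passing to an étale neighbourhood of $w$.

By §8.2, the complex for $(\mathcal N,\mathcal N\setminus0,0)$ is a direct summand of the complex for $(X,G_\lambda,s^\mu)$.

Since $\mathcal N$ is a cone, the first complex is dual to $H^*(\mathcal N\setminus0,\mathbb E)$. Now $\mathcal N\setminus0$ is $T^*\mathbb P^{n-1}$ minus its zero section. The Gysin sequence gives
$$H^{2n-1}(\mathcal N\setminus0)\cong H^2(\mathbb P^{n-1})\ne0 .$$

Let $j$ and $i$ be the inclusions of $\mathrm{Hk}_\lambda$ and $\mathrm{Hk}_\mu$ into their union, and put $\mathcal P=\omega[-d_\lambda]$. By Lemma 1, $i^!j_!\mathcal P$ has nonzero cohomology in naive degree $d_\lambda-(2n-1)=d_\mu+1$. Therefore
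$${}^pH^0(i^*j_*\mathcal P)={}^pH^1(i^!j_!\mathcal P)\ne0 .$$

This object is the cokernel of ${}^pH^0j_!\mathcal P\to{}^pH^0j_*\mathcal P$. Restriction from $\mathrm{Hk}_{\le\lambda}$ to the open union of the two strata is t-exact. So $\mathrm{IC}_\lambda\to\nabla_\lambda$ is not surjective.

Finally, $\nabla_\lambda$ has no nonzero subobject supported on the boundary of $\mathrm{Hk}_\lambda$. So this inclusion does not split, and $\mathrm{Perv}$ is not semisimple. ∎

*Remark.* A similar asymmetry between $!$- and $*$-extensions occurs for semi-infinite orbits of reductive groups; see the introduction of [Ga2].
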